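# Cusp Lie groups without commutativity, and solvable generalized cusps in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the triangular groups that act simply transitively on a strictly convex projective hypersurface. They form three families built from homogeneous convex cones. We deduce a uniformization theorem for all generalized cusps with compact boundary whose fundamental group has no non-abelian free subgroup. Besides the known virtually abelian cusps, exactly three families of model domains occur. Examples that are not virtually nilpotent exist precisely in dimensions at least 4.

## 1. Introduction

Let $V$ be a real vector space of dimension $n+1$. A subgroup of $GL(V)$ is *triangular* if it is a connected Lie subgroup preserving a full flag.

A **cusp Lie group** is an $n$-dimensional triangular group $T$, containing the positive scalars $\mathbb R_+$, for which there are nonzero $v\in V$ and $\xi\in V^*$ with
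$$\xi(v)=0,\qquad \xi(gv)>0\quad\text{for all } g\in T\setminus\mathbb R_+ .\tag{1}$$
Thus $T/\mathbb R_+$ acts simply transitively on the strictly convex hypersurface $\mathbb P(\Sigma)\subset\mathbb RP^n$, where $\Sigma=Tv$. This is Leitner's notion [L], without her assumptions that $n=3$ and that $T$ is abelian.

A **generalized cusp** is a manifold $\Omega/\Gamma\cong (S/\Gamma)\times[0,\infty)$ with $S/\Gamma$ closed and connected. Here $\Omega\subset\mathbb RP^n$ is a properly convex $n$-manifold whose boundary $S$ contains no segment, and $\Gamma\subset PGL(V)$ acts freely and properly discontinuously on $\Omega$. We impose no algebraic condition on $\Gamma$.

### Previous results

- Leitner [L] classified the abelian cusp Lie groups for $n=3$.
- Ballas, Cooper and Leitner [BCL], building on Cooper, Long and Tillmann [CLT], classified the generalized cusps with *virtually nilpotent* $\Gamma$ for all $n$. The group is then virtually abelian. The cusp contains a model cusp bounded by a quotient of $\prod x_i^{s_i}=1$ or of $z=|y|^2-\sum s_i\log x_i$.
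- Fléchelles [F] proposed allowing virtually solvable groups and gave the first example that is not virtually nilpotent. It has dimension 6 and its group has Hirsch length 3, so its boundary is not compact.
- Valiakhmetov, Obzherin, Chernov and Hildebrand [VOCH] classified the convex cones in $\mathbb R^4$ of cohomogeneity at most one. Their list contains the non-abelian cusp Lie groups for $n=3$.

To my knowledge, no classification valid in all dimensions was known without nilpotency. Nor was a solvable, not virtually nilpotent, cusp with compact boundary known.

### New results

A *Vinberg triple* $(C,B,Q)$ of rank $r$ consists of a homogeneous convex cone $C$, a triangular group $B$ acting simply transitively on it, and the basic relative invariants $Q_1,\dots,Q_r$ of degree one. For positive definite matrices the $Q_i$ are the ratios of consecutive leading minors. Section 2 gives a self-contained definition.

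A *positive representation* of the triple is a triangular representation $\rho$ of $B$ on a space $K$, possibly zero, together with a linear map $x\mapsto\varphi(x)\in \mathrm{Sym}^2K$. The map must be positive definite on $C$ and satisfy $\varphi(gx)=\rho(g)\varphi(x)\rho(g)^{\mathsf T}$. We write $q(x,y)=\varphi(x)^{-1}(y,y)$ for $y\in K$.

**Theorem A.** *Up to linear isomorphism, the orbits $\Sigma$ of cusp Lie groups are exactly the following. In each case $x\in C$, all $s_i>0$, and $T$ is the group described in §2.3.*

- **(I)** $Q_r=\prod_{i<r}Q_i^{s_i}$, *where $r\ge3$, $Q_r$ is linear and $\sum s_i=1$.*
- **(II)** $z=q(x,y)-Q_r\sum_{i<r}s_i\log (Q_i/Q_r)$, *where $r\ge 1$ and $Q_r$ is linear.*
- **(III)** $z=q(x,y)-\prod_{i\le r}Q_i^{s_i}$, *where $r\ge2$ and $\sum s_i=1$.*

The hypersurfaces of [L] and [BCL] are the cases where $C$ is an orthant and the type is either (I), or (II) with $\varphi=Q_r\,\mathrm{Id}$.

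Next we define three families of domains. For $k\ge2$, integers $d_j\geq1$ with sum $d$, and $y_j\in\mathbb R^{d_j}$, put
$$\mathcal D(d_1,\dots,d_k)=\Big\{(z_j,y_j)_{j\le k}:\ z_j>|y_j|^2,\ \prod_j (z_j-|y_j|^2)^{d_j}\ge1\Big\},$$
$$\mathcal D^*(d_1,\dots,d_k)=\Big\{[z:x:y]:\ x_j>0,\ z\ge\sum_j |y_j|^2/x_j-\prod_j x_j^{d_j/d}\Big\}.$$
Both have dimension $k+d\ge4$.

For the third family take integers $a_j\ge0$, not all zero, and numbers $s_j>0$. Take linear maps $m_j:\mathbb R^{a_j}\to\mathrm{Hom}(\mathbb R^{a_j},\mathbb R^b)$ with $m_i(u_i)^{\mathsf T}m_j(u_j)=\delta_{ij}|u_j|^2\,\mathrm{Id}$. With $u_j,y_j\in\mathbb R^{a_j}$ and $y_0\in\mathbb R^b$, define $\mathcal H(m,s)$ by $x_j>|u_j|^2$ and
$$z\ge|y_0|^2+\sum_j\Big(\frac{|y_j-m_j(u_j)^{\mathsf T}y_0|^2}{x_j-|u_j|^2}-s_j\log(x_j-|u_j|^2)\Big).$$
Its dimension is $1+b+\sum(2a_j+1)\ge5$.

**Theorem B.** *Let $\Omega/\Gamma$ be a generalized cusp such that $\Gamma$ has no non-abelian free subgroup. Suppose $\Gamma$ is not virtually abelian. Then $\Omega$ contains a $\Gamma$-invariant domain $\Omega'$, projectively equivalent to some $\mathcal D$, $\mathcal D^*$ or $\mathcal H$, such that $\Omega'/\Gamma$ is a generalized cusp. Moreover, $\Gamma$ has a finite-index subgroup whose commutator subgroup is nilpotent of class at most 2.*

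Some hypothesis on $\Gamma$ is needed, since a cocompact hyperbolic lattice acting on a solid hyperboloid also gives a generalized cusp in our sense.

**Theorem C.** *All three families occur. Generalized cusps whose group is virtually solvable but not virtually nilpotent exist in dimension $n$ if and only if $n\ge4$.*

The list in Theorem A is not claimed to be free of repetitions, and it takes homogeneous cones and their representations as parameters. I also do not determine exactly which parameters in Theorem B admit cocompact discrete groups.

**Conventions.** A convex cone is *proper* if its closure contains no line. A character and its differential are denoted by the same letter. The automorphism group of a proper cone acts properly on its interior, and a triangular group has no nontrivial compact subgroup. This gives:

**(F)** An element of a triangular group that preserves a proper cone and fixes an interior point is the identity.

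## 2. The models

### 2.1 Parabolic extension

Let $G\subset GL(V_1)$ be triangular. A *datum* $(e,K,\rho,\varphi)$ for $G$ consists of:

- an eigenvector $e$ of $G$, with weight $\lambda$;
- a triangular representation $\rho$ of $G$ on $K$;
- a linear map $\varphi:V_1\to\mathrm{Sym}^2K$ with $\varphi(e)=0$ and $\varphi(gx)=\rho(g)\varphi(x)\rho(g)^{\mathsf T}$.

We view $\varphi(x)$ as a form on $K^*$ or as a map $K^*\to K$. On $V_1\oplus K$ put
$$g(x,y)=(gx,\lambda(g)^{1/2}\rho(g)y),\qquad X_\ell(x,y)=(2\ell(y)e,\ \varphi(x)\ell)\quad(\ell\in K^*).$$
The $X_\ell$ commute and are normalized by $G$, so we obtain a triangular group $G\ltimes K^*$. We call it the *parabolic extension* of $G$. Where $\varphi(x)>0$, the map
$$\pi(x,y)=x-\varphi(x)^{-1}(y,y)\,e$$
is $G$-equivariant, and its fibres are the $K^*$-orbits.

Two remarks will be used repeatedly.

**(R1)** If $\varphi$ is positive definite along an affine line, it is constant on that line.

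**(R2)** If $\varphi(gx)=c\,\varphi(x)$ and $\varphi(x)>0$, then $\rho(g)=\sqrt c\,\mathrm{Id}$. Indeed, $\rho(g)/\sqrt c$ is orthogonal and has positive eigenvalues.

**Lemma 2.1.** *Let $G$ be a cusp Lie group with respect to $(v,\xi)$. If $\xi(e)>0$ and $\varphi(v)>0$, then $G\ltimes K^*$ is a cusp Lie group with orbit $\pi^{-1}(Gv)$.*

*Proof.* Scalars act as scalars, by (R2). Extend $\xi$ by zero on $K$. Then
$$\xi(e^{X_\ell}gv)=\xi(gv)+\varphi(gv)(\ell,\ell)\,\xi(e),$$
which gives (1). ∎

### 2.2 Vinberg triples

Start with the orthant $C=\mathbb R_+^r$, its basis $e_1,\dots,e_r$, the positive diagonal group $B$, and the coordinates $Q_i=x_i$. Call every index a *source*.

A *step at $j$* is allowed when $j$ is a source. Choose a datum $(e_j,K,\rho,\varphi)$ for $B$ with $K\neq0$ and $\varphi>0$ on $C$. Replace $(C,B,Q_i)$ by $(\pi^{-1}C,\ B\ltimes K^*,\ Q_i\circ\pi)$. A source $i$ remains a source if and only if $\varphi(e_i)=0$.

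A **Vinberg triple** is the result of finitely many steps. An index $j$ is a *sink* if no step was made at $j$. Equivalently, $Q_j$ is linear. This is the construction of Vinberg [V] and Rothaus [Ro], who showed that it yields every homogeneous proper cone. We do not need that fact.

The following properties hold by induction on the steps.

- **(V1)** $C$ is a proper open convex cone, $B$ acts simply transitively on it, and $Q_i\circ g=\lambda_i(g)Q_i$ for characters $\lambda_i$.
- **(V2)** If $j$ is a source, then $e_j$ is an eigenvector of weight $\lambda_j$, and $Q_i(x+te_j)=Q_i(x)+t\delta_{ij}$. For $x\in C$, we have $x+te_j\in C$ exactly when $Q_j(x)+t>0$.
- **(V3)** A vector spanning a line invariant under all the groups $K^*$ is a combination of the $e_j$ with $j$ a source.
- **(V4)** If $j$ is both a source and a sink, the triple is the product of $\mathbb R_+e_j$ with a triple of rank $r-1$.

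Convexity in (V1) follows from convexity of $\varphi(x)^{-1}(y,y)$. For (V3), the nilpotent operators $X_\ell$ of the last step kill the vector $(x,y)$, so $y=0$ and $\varphi(x)=0$. Now use induction and the invariance of $\ker\varphi$ under the diagonal group. Property (V4) follows from (R2).

### 2.3 The groups

In type (I), let $T=\{g\in B:\lambda_r(g)=\prod_{i<r}\lambda_i(g)^{s_i}\}$.

In types (II) and (III), add a basis vector $e_0$ with coordinate $z$. Let $g\in B$ act on $z$ by, respectively,
$$z\mapsto\lambda_r(g)\Big(z-Q_r(x)\sum_{i<r} s_i\log\frac{\lambda_i(g)}{\lambda_r(g)}\Big),\qquad z\mapsto z\prod_i\lambda_i(g)^{s_i}.$$
Let $T=B\ltimes K^*$ be the parabolic extension by $(e_0,K,\rho,\varphi)$.

These are cusp Lie groups. Suppose first that $C$ is an orthant and $K=0$. Let $v\in\Sigma$ be the point with all $x_i=1$, and take, in the three types,
$$\xi=\sum_{i<r}s_ix_i-x_r,\qquad \xi=z+\sum_{i<r}s_i(x_i-x_r),\qquad \xi=z+\sum_i s_ix_i. \tag{2}$$
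Then (1) follows from strict concavity of the logarithm. In general, apply Lemma 2.1 at each step of the triple, and finally at $e_0$. This proves one direction of Theorem A.

## 3. The splitting theorem

**Theorem 3.1.** *Suppose the Lie algebra $\mathfrak t$ of a cusp Lie group $T$ contains a nonzero nilpotent endomorphism. Then $T$ is a parabolic extension, as in Lemma 2.1, of a cusp Lie group of smaller dimension.*

### 3.1 Preliminaries

Let $T$ be any cusp Lie group with $n\ge2$. By (1), $\xi(\mathfrak tv)=0$, and
$$h(X,Y)=\xi(XYv)$$
is a symmetric positive semidefinite form on $\mathfrak t$. By (1) and a dimension count, $X\mapsto Xv$ and $X\mapsto\xi X$ are isomorphisms onto $\ker\xi$ and onto the annihilator of $v$.

If $h(X,X)=0$, then $\xi X$ vanishes on $\ker\xi$. Hence $\xi(e^{tX}v)=0$ for all $t$, and $X$ is scalar. So **the kernel of $h$ consists of the scalars**.

An invariant subspace of $\ker\xi$ is killed by $\xi\mathfrak t$, so it lies in $\mathbb Rv$, which is not invariant. So **$\ker\xi$ contains no nonzero invariant subspace**. Dually, $v$ lies in no proper invariant subspace. Therefore
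$$\mathcal C=\{x:\xi(gx)\ge0\text{ for all }g\in T\}\supset\Sigma$$
is a closed proper invariant cone with nonempty interior. Let $\mathcal C^*$ be its closed dual cone.

Let $X\in\mathfrak t$ satisfy $X^k\ne0=X^{k+1}$. Letting $t\to\pm\infty$ in $|t|^{-k}e^{tX}$ shows that
$$k\text{ is even and }X^k\mathcal C\subset\mathcal C.\tag{3}$$

**Lemma 3.2.** *If a nonzero nilpotent $X$ spans an ideal of $\mathfrak t$, then $X^2V$ is an invariant line.*

*Proof.* Write $[Z,X]=\alpha(Z)X$. Let $k$ be as in (3), and put $W=X^kV$.

The invariant subspace $\ker X^k$ is not contained in $\ker\xi$. So $X^k:\Sigma\to W$ is a submersion at $v$, and $X^kv$ is interior to the proper invariant cone $X^k\mathcal C\subset W$.

Suppose $Y\in\mathfrak t$ and $Yv\in W$. Then $YX^kv=k\alpha(Y)X^kv$, so by (F) the operator $Y$ is the scalar $k\alpha(Y)$ on $W$. Hence $h(Y,Y)=k\alpha(Y)\xi(Yv)=0$. So $Y$ is scalar, and $Y=0$ because $v\notin W$. Thus $W\cap\ker\xi=0$, and $W$ is a line.

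It remains to show that $k=2$. For $P\in\mathrm{span}(X,\dots,X^k)$ put $P^\bullet=XP'(X)$. Let $I$ be the space of those $P$ with $\xi(Pv)=0$. Since $\xi(X^2v)>0$, we have $X^2\notin I$ and $\dim I=k-1$.

For $P\in I$ define $Y_P\in\mathfrak t$ by $Y_Pv=Pv$, and put $I_0=\{P\in I:\alpha(Y_P)=0\}$. We have
$$Y_PY_Rv=PRv+\alpha(Y_P)R^\bullet v .$$
For $0\neq P\in I_0$, the element $Y_P$ is not scalar, so $\xi(P^2v)=h(Y_P,Y_P)>0$. Thus $I_0$ meets $\mathrm{span}(X^j:j>k/2)$ trivially. This gives $k-2\le\dim I_0\le k/2$, so $k\le4$.

If $k=4$, then $\dim I_0=2$, and some $R\in I$ has $\alpha(Y_R)=1$. For $P\in I_0$ we get $[Y_R,Y_P]v=P^\bullet v$. As $\alpha$ vanishes on brackets, $P^\bullet\in I_0$. So $I_0$ is spanned by monomials, necessarily $X$ and $X^2$. This contradicts $X^2\notin I$. ∎

### 3.2 The parabolic directions

Assume the hypothesis of Theorem 3.1. The nilpotent elements of $\mathfrak t$ form a nonzero ideal, which contains a one-dimensional ideal. Let $\mathbb Re$ be the line given by Lemma 3.2, normalized by $\xi(e)=1$, and let $\lambda$ be its weight.

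Then $e\in\mathcal C$, and $o=v+e$ is interior to $\mathcal C$ because $e$ is transverse to $\Sigma$. Also **$e$ spans an extreme ray of $\mathcal C$**. Indeed, by (F), $T$ acts by scalars on the span of the smallest face containing $e$, so this span meets $\ker\xi$ trivially.

Define
$$\mathcal N=\{Z\in\mathfrak t\text{ nilpotent}:Z^2V\subset\mathbb Re\},\qquad\mathfrak b=\mathrm{span}\,\mathcal N,\qquad W=\mathfrak bV.$$
Then $\mathfrak b$ is a nonzero ideal of nilpotent elements, and $W$ is a proper invariant subspace containing $e$.

For $Z\in\mathcal N$ write $Z^2x=\eta_Z(x)e$. Then $Z^3=0$, $\eta_Z\in\mathcal C^*$ and $\eta_Z(e)=0$. For $\zeta\in\mathcal C^*$ and $x\in\mathcal C$, the quadratic polynomial $\zeta(e^{tZ}x)$ is nonnegative. Hence
$$\zeta(Zx)^2\le2\zeta(x)\zeta(e)\eta_Z(x).$$
The vectors $Zx$ span $W$, and $\|\zeta\|\le \mathrm{const}\cdot\zeta(o)$. So there is a constant $c$ with
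$$\|\zeta|_W\|^2\le c\,\zeta(e)\,\zeta(o)\qquad(\zeta\in\mathcal C^*).\tag{4}$$
In particular, every $\eta_Z$ vanishes on $W$.

For an invariant subspace $P$ with $e\in P\subset W$, put $\mathfrak a_P=\{Y\in\mathfrak t:Yv\in P\}$. This is a subalgebra on which $h$ is positive definite, and $P=\mathfrak a_Pv\oplus\mathbb Re$.

**Lemma 3.3.** *If $\lambda(\mathfrak a_P)=0$, then $\mathfrak a_PP\subset\mathbb Re$ and $\mathfrak a_P\subset\mathcal N$.*

*Proof.* Let $Y\in\mathfrak a_P$ and $\zeta\in\mathcal C^*$. Put $\zeta_t=\zeta e^{tY}$ and $f(t)=\zeta_t(o)$. Then $\zeta_t(e)$ is constant and $f'=\zeta_t(Yv)$. By (4), $f'^2\le c'f$, so $f=O(t^2)$ as $t\to\pm\infty$.

Hence $\|\zeta_t\|=O(t^2)$, and by (4), $\|\zeta_t|_W\|=O(|t|)$. As $Y$ has real eigenvalues, $Y^3=0$ and $Y^2W=0$. Polarizing, $YZ=-ZY$ on $W$ for all $Y,Z\in\mathfrak a_P$.

Put $\kappa=\xi(ZYZv)$. Then $h([Z,Y],Z)=2\kappa$ and $h(Z,[Z,Y])=-\kappa$, so $\kappa=0$. This says that $Y$ is skew-symmetric on $P/\mathbb Re\cong(\mathfrak a_P,h)$. Being nilpotent, it is zero there.

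Finally, $Y^2$ preserves $\mathcal C$ and sends the interior point $o$ into the extreme ray through $e$. Therefore $Y^2V\subset\mathbb Re$. ∎

**Lemma 3.4.** *$\lambda(\mathfrak a_W)=0$.*

*Proof.* Suppose not. Choose invariant subspaces $\mathbb Re\subset P\subset P'\subset W$ with $\dim P'/P=1$, $\lambda(\mathfrak a_P)=0$ and $\lambda(\mathfrak a_{P'})\ne0$.

Put $J=P\cap\ker\xi$. The stabilizer $\bar{\mathfrak t}$ of $J$ is the $h$-orthogonal complement of $\mathfrak a_P$. By (1) and a dimension count, its group acts on $\bar V=V/J$ as a cusp Lie group, with the same $v$ and $\xi$.

Choose $Y\in\mathfrak a_{P'}\cap\bar{\mathfrak t}$ with $p=\lambda(Y)>0$. Let $\mu$ be its eigenvalue on $P'/P$.

*Step 1: $0<\mu<p$.* In $\bar V$ we have $Y^2v=\mu Yv+\beta e$, where $\beta=h(Y,Y)>0$. So $f(t)=\xi(e^{tY}v)$ satisfies $f(0)=0$ and
$$f'(t)=\beta\,\frac{e^{pt}-e^{\mu t}}{p-\mu},$$
read as $\beta te^{pt}$ if $\mu=p$. By (4), $f'^2\le c'e^{pt}(f+e^{pt})$. This fails as $t\to+\infty$ if $\mu\ge p$, and as $t\to-\infty$ if $\mu\le0$. Rescale $Y$ so that $\mu=1<p$.

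*Step 2: $1-p/2$ is an eigenvalue of $Y$ on $\bar V$.* For $A\in\mathfrak t$, $Z\in\mathcal N$ and $Z_t=\mathrm{Ad}(e^{tA})Z$, we have
$$h(Z_t,Z_t)=e^{t\lambda(A)}\,\eta_Z(e^{-tA}v).\tag{5}$$
For $A=Y$ the last factor is constant, because $Yv\in W$. Since $h$ is positive definite on $\mathfrak b$ and $\mathrm{ad}\,Y$ has real eigenvalues, $\mathrm{ad}\,Y$ is the scalar $p/2$ on $\mathfrak b$. The claim follows because $P'/P\subset\mathfrak b(V/P)$.

*Step 3: $p=2$.* Work in $\bar V$, and let $U=P'/J$, an invariant plane. Decompose $v$ into eigenvectors of $Y$, and use $\xi(v)=\xi(Yv)=0<\xi(Y^2v)$. After rescaling $e$ and $\xi$,
$$v=\sigma+u+e,\qquad Y\sigma=0,\quad Yu=u,\qquad \xi(e)=1,\quad \xi(u)=-p.$$

Let superscripts denote generalized eigenspaces of $Y$ and $\mathrm{ad}\,Y$. The map $\bar{\mathfrak t}\to\bar V/U$, $Z\mapsto Z\sigma$, is onto with kernel $\mathbb RY$, and it intertwines $\mathrm{ad}\,Y$ with $Y$. So $\bar V^\nu=\bar{\mathfrak t}^\nu\sigma+U^\nu$.

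Let $0\ne Z\in\bar{\mathfrak t}^\nu$ with $\nu\ne0$. Then $Ze=0$ and $Zu\in\mathbb Re$, and $Zu=0$ unless $\nu=p-1$. Also $\xi(Z\sigma)=-\xi(Zu)$. Hence, for $\nu\notin\{0,1,p\}$,
$$\xi(\bar V^\nu)\ne0\ \Longrightarrow\ \nu=p-1\ \text{ and }\ \bar{\mathfrak t}^{\,p-1}u\ne0.\tag{6}$$
Since $0<h(Z,Z)=\xi(Z^2\sigma)$, we get $2\nu\in\{1,p,p-1\}$. So the eigenvalues on $\bar{\mathfrak t}$ lie in $\{0,\frac{p-1}2,\frac12,\frac p2\}$, and the only further eigenvalues on $\bar V$ are $1$ and $p$. Step 2 now forces $p=2$ or $p=3/2$.

If $p=3/2$, then $\bar{\mathfrak t}^{1/4}\ne0$, so $\xi(\bar V^{1/2})\ne0$. By (6), some $Z\in\bar{\mathfrak t}^{1/2}$ has $Zu\ne0$. Now $Z^2\sigma$ is a nonzero vector of $\bar V^1=\mathbb Ru$, so $Z^3\ne0$. But $Z^4=0$ on $\bar V$, because the eigenvalues of $Y$ lie in $[0,3/2]$. This contradicts (3).

*Step 4: consequences of $p=2$.* By Lemma 3.3, $\mathfrak a_P\subset\mathfrak b$, and the pairing $\mathfrak a_P\times P/\mathbb Re\to\mathbb Re$ is perfect. So $Y=1$ on $P/\mathbb Re$. The eigenvalues of $Y$ on $V$ therefore lie in $[0,2]$, and $V^2=\mathbb Re$. Since $\mathrm{ad}\,Y=1$ on $\mathfrak b$, we obtain
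$$\mathfrak b=\mathcal N,\qquad u\in\mathfrak b\,\bar V^0\pmod P.\tag{7}$$

If $\bar V^0=\mathbb R\sigma$, then $u\equiv Z\sigma\equiv Zv \pmod P$ for some $Z\in\mathfrak b$. Then $Z\in\mathfrak a_{P'}\setminus\mathfrak a_P$ and $\lambda(Z)=0$, contrary to the choice of $P'$. So $\dim\bar V^0\ge2$.

*Step 5: an idempotent.* This step adapts Vinberg's argument on principal idempotents [V]. Let $\mathfrak k=\{Z\in\bar{\mathfrak t}^0:Zu=\lambda(Z)u\}$, a subalgebra complementary to $\mathbb RY$ in $\bar{\mathfrak t}^0$. The map $Z\mapsto Z\sigma$ identifies $\mathfrak k$ with $\bar V^0$. As $\xi(u+e)=-1$, on $\mathfrak k$ we have
$$\xi(Z\sigma)=\lambda(Z),\qquad \langle Z,Z'\rangle:=\xi(ZZ'\sigma)=h(Z,Z')+\lambda(Z)\lambda(Z').$$
Thus $\langle\,,\rangle$ is positive definite.

Choose a $\mathfrak k$-invariant hyperplane $H\subset\bar V^0$. It does not contain $\sigma$. So $\mathfrak k'=\{Z\in\mathfrak k:Z\sigma\in H\}$ is nonzero and contains no nonzero scalar. Define a product on $\mathfrak k'$ by $(Z\cdot Z')\sigma=ZZ'\sigma$. Then $\lambda(Z\cdot Z')=\langle Z,Z'\rangle$, $[Z,Z']=Z\cdot Z'-Z'\cdot Z$, and
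$$Z\cdot(Z'\cdot Z'')-Z'\cdot(Z\cdot Z'')=[Z,Z']\cdot Z''.\tag{8}$$

Define $E\in\mathfrak k'$ by $\langle E,\cdot\rangle=\lambda$ on $\mathfrak k'$. It is nonzero, since $\lambda(Z\cdot Z)>0$ for $Z\neq0$. The number $s=\lambda(E)$ satisfies $s=h(E,E)+s^2$, so
$$0<s<1.$$

Let $L$ and $R$ be left and right multiplication by $E$. Applying $\lambda$ to (8) with $Z''=E$ shows that $R$ is symmetric, and hence that $E\cdot E=E$. Applying $\lambda$ to (8) with $Z=E$ gives $L+L^*=1+R$. Taking $Z=Z''=E$ in (8) gives $[L,R]=R-R^2$.

Pairing the last identity with eigenvectors of $R$ shows that $R^2=R$, so $[L,R]=0$. As $L$ has real eigenvalues, $L=(1+R)/2$. Thus the eigenvalues of $E$ on $\bar V^0$ lie in $\{0,\frac12,1\}$, and $E^2\sigma=E\sigma$.

*Step 6: contradiction.* Let $Z\in\mathfrak b=\mathcal N$ be an eigenvector of $\mathrm{ad}\,E$, with eigenvalue $\omega$. Since $v\equiv\sigma$ modulo $W$, equation (5) gives
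$$e^{2\omega t}h(Z,Z)=e^{st}(c_0+c_1e^{-t})$$
for constants $c_0,c_1$. So $2\omega\in\{s,s-1\}$.

By (7) and $Eu=su$, we have $s=\omega+\nu$ for one such $\omega$ and some $\nu\in\{0,\frac12,1\}$. Then $s=2\nu$ or $s=2\nu-1$, which is an integer. This contradicts $0<s<1$. ∎

*Proof of Theorem 3.1.* Lemmas 3.3 and 3.4 give $\mathfrak a_W\subset\mathcal N\subset\mathfrak b\subset\mathfrak a_W$ and $\mathfrak bW\subset\mathbb Re$. The ideal $\mathfrak b$ is abelian, since $[\mathfrak b,\mathfrak b]v\subset\mathbb Re\cap\ker\xi=0$. Put
$$K=W\cap\ker\xi=\mathfrak bv,\qquad \mathfrak t_1=\{Z\in\mathfrak t:ZK\subset K\},\qquad V_1=\{x:\mathfrak bx\subset K\}.$$
As $h$ is positive definite on $\mathfrak b$, we have $\mathfrak t=\mathfrak t_1\oplus\mathfrak b$ and $V=V_1\oplus K$. The group $T_1$ of $\mathfrak t_1$ preserves $V_1$, which contains $v$ and $e$. By (1), it is a cusp Lie group on $V_1$.

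Identify $Y\in\mathfrak b$ with $\ell\in K^*$ by $Yy=2\ell(y)e$ for $y\in K$. Define $\varphi$ by $YY'x=2\varphi(x)(\ell,\ell')e$, and put $\rho(g)=\lambda(g)^{-1/2}g|_K$. Then $(e,K,\rho,\varphi)$ is a datum for $T_1$, with $\varphi(v)=h/2>0$ and $Y=X_\ell$. ∎

## 4. Proof of Theorem A

We show by induction on $n$ that every pair $(T,\Sigma)$ is a model. For $n=1$ it is type (II) with $r=1$ and $K=0$. Let $n\ge2$.

**Suppose $\mathfrak t$ has no nonzero nilpotent element.** Then $\mathfrak t$ is abelian. Let $\mathcal A$ be the associative algebra it generates. The map $a\mapsto av$ identifies $\mathcal A$ with $V$ and $\mathfrak t$ with $\ker\xi$. The nilradical of $\mathcal A$ meets $\mathfrak t$ trivially, so
$$\mathcal A\cong\mathbb R^{n+1}\quad\text{or}\quad\mathcal A\cong\mathbb R^{n-1}\times\mathbb R[\varepsilon]/(\varepsilon^2).$$
By §3.1, the form $\xi(ab)$ is nondegenerate of signature $(n,1)$, and $\xi(1)=0$. After rescaling, $\xi$ is therefore the first or second functional in (2), where the last component in the second case is $x_n+z\varepsilon$. Exponentiating $\ker\xi$ gives type (I) or (II) over an orthant.

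**Otherwise**, Theorem 3.1 and induction show that $T$ extends a model $(T_1,\Sigma_1)$ by a datum $(e,K',\rho',\varphi')$. Here $\xi(e)>0$, and $\varphi'>0$ on $\Sigma_1+\mathbb Re$. If $\dim V_1=2$, we get type (II) with $r=1$. So assume $\dim V_1\ge3$. We may rescale $e$ by positive numbers.

*The possibilities for $e$.* Suppose $T_1$ has type (I). The $\lambda_i$ are distinct on $T_1$ because $r\ge3$. By (V3) and (2), either $e=e_j$ for a source $j<r$, or $r$ is a source and $e=-e_r$. In the latter case, (V4) rewrites $T_1$ as type (III) with $K=0$, $z=-x_r$ and $e=e_0$.

Suppose $T_1$ has type (II) or (III), and write $e=(z,x,y)$. Invariance under $K^*$ gives $y=0$ and $\varphi(x)=0$. If $x=0$, then $e=e_0$. Otherwise $r\geq2$, and by (V3) the vector $x$ is a multiple of $e_j$ for a source $j$. In type (II), the formula for the action on $z$ excludes $j=r$. So $e_0$ and $e_j$ have different weights, and $e=e_j$. If in addition the type is (III) with $K=0$, rewrite $T_1$ as type (I) over $C\times\mathbb R_+$.

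Three cases remain.

*Case 1: type (I), with $e=e_j$ and $j<r$.* By (V2), $\Sigma_1+\mathbb Re=C+\mathbb Re$. Let $\Lambda$ be the largest linear subspace in the closure of this cone. By (R1), $\varphi'(\Lambda)=0$. By (R2), $\rho'$ factors through the image of $T_1$ in $GL(V_1/\Lambda)$.

Take $\delta\in B$ with $\delta v=v+e$. By (F), $\delta$ and its one-parameter group act trivially on $V_1/\Lambda$. By (V2), $\delta\notin T_1$. So $B$ and $T_1$ have the same image in $GL(V_1/\Lambda)$, and the datum extends to $B$. It defines a step at $j$, and $T$ has type (I) over the new triple.

*Case 2: type (II) or (III), with $e=e_0$.* By (R1), $\varphi'$ depends only on $x$. By (R2), $\rho'$ is trivial on $K^*$. So $T$ has the same type, with positive representation $(K\oplus K',\rho\oplus\rho',\varphi\oplus\varphi')$.

*Case 3: type (II), or type (III) with $K\ne0$, and $e=e_j$ with $\varphi(e_j)=0$.* In type (II), $\Sigma_1+\mathbb Re$ is the set of all $(z,x,y)$ with $x\in C+\mathbb Re_j$. In type (III), it is the part of that set where $z<q(x,y)$. Since $K\neq0$, this part has the whole set as its convex hull.

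Again $\varphi'$ depends only on $x$ and is positive on $C$, and $\rho'$ is trivial on $K^*$. So the datum defines a step at $j$ for $(C,B,Q)$. Since $\varphi(e_j)=0$, the representation $(K,\rho,\varphi)$ pulls back to a positive representation of the new triple. The resulting model has the same generators and the same orbit as $T$. ∎

## 5. Models with vanishing traces

In types (II) and (III), regard the extension at $e_0$ as a final step applied to the triple $\mathbb R_+e_0\times C$. Let $A$ be the diagonal group of the initial orthant, including the index $0$ in those types. Let $\mathfrak n$ be the sum of the spaces $K^*$ over all steps.

Then $\mathfrak t=\mathfrak d\oplus\mathfrak n$, where $\mathfrak d$ is abelian and acts on $\mathfrak n$ as the following hyperplane of $\mathrm{Lie}(A)$:
$$\text{(I) }\lambda_r=\sum_{i<r}s_i\lambda_i,\qquad\text{(II) }\lambda_0=\lambda_r,\qquad\text{(III) }\lambda_0=\sum_is_i\lambda_i.\tag{9}$$

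**Lemma 5.1.** *We have $\mathfrak n=\bigoplus_{j\ne i}\mathfrak n_{ji}$, where $A$ acts on $\mathfrak n_{ji}$ with weight $(\lambda_j-\lambda_i)/2$. Write $j\to i$ if $\mathfrak n_{ji}\ne0$. This graph has no oriented cycle, sources receive no arrow, and sinks emit none. Moreover, $[\mathfrak n,\mathfrak n]\cap\mathfrak n_{ki}\ne0$ if and only if there is a path $k\to j\to i$.*

*Proof.* Consider a step at $j$, and let $x_*=\sum e_i$. For $a\in A$ and $\ell\in K^*$, with the adjoint action on $K^*$,
$$\varphi(x_*)(a\ell,a\ell)=\sum_i\lambda_j(a)\lambda_i(a)^{-1}\varphi(e_i)(\ell,\ell).$$
The form $\varphi(x_*)$ is positive definite. So a generalized weight vector $\ell$ is a true weight vector. Its weight is $(\lambda_j-\lambda_i)/2$ for the unique $i$ with $\varphi(e_i)(\ell,\ell)\ne0$.

After this step $i$ is not a source. Thus every arrow out of $i$ is created before every arrow into $i$. The statements about the graph follow.

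By weights, brackets arise only from paths of length two. Given $k\to j\to i$, take nonzero $X\in\mathfrak n_{ji}$ and $Y\in\mathfrak n_{kj}$, each from a single step. On the space obtained at the step creating $Y$, we have $Y^2X^2e_i\ne0$, while $X^2Y^2e_i\in\mathbb RX^2e_k=0$. So $[X,Y]\ne0$. ∎

In particular, $\mathfrak n$ is the set of nilpotent elements of $\mathfrak t$.

**Proposition 5.2.** *Suppose $T$ is non-abelian and $\mathrm{ad}\,\mathfrak t$ is traceless on both $\mathfrak n$ and $[\mathfrak n,\mathfrak n]$. Then $\mathbb P(\Sigma)$ is projectively equivalent to the boundary of some $\mathcal D$, $\mathcal D^*$ or $\mathcal H$. Moreover, $\mathfrak n$ has nilpotency class at most 2.*

*Proof.* For $\mathfrak m=\mathfrak n$ and $\mathfrak m=[\mathfrak n,\mathfrak n]$, the formal sum
$$\Delta(\mathfrak m)=\sum\dim(\mathfrak m\cap\mathfrak n_{ji})(\lambda_j-\lambda_i)$$
is a multiple of the relation (9). If $\mathfrak m\ne0$, then $\Delta(\mathfrak m)$ has a positive and a negative coefficient, by acyclicity. Note also that the weights of $A$ on $V$ are the $\lambda_i$, on $\mathbb Re_i$, and the $(\lambda_i+\lambda_j)/2$ for arrows $j\to i$.

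*Type (I).* If $\mathfrak m\ne0$, then $\Delta(\mathfrak m)$ is a positive multiple of $\sum s_j\lambda_j-\lambda_r$, because $r$ is a sink. So every $j<r$ emits an arrow of $\mathfrak m$. This applies to $\mathfrak n$.

By acyclicity, some $j<r$ has arrows only to $r$, and so begins no path of length two. Hence $[\mathfrak n,\mathfrak n]=0$, and all arrows end at $r$. By weights, each $\varphi$ is a multiple of $x_r$. So $Q_j=x_j-|y_j|^2/x_r$, and $s_j$ is proportional to $d_j=\dim\mathfrak n_{jr}$. In the chart $x_r=1$ this is $\partial\mathcal D$.

*Type (III).* The same argument with arrows reversed shows that all arrows start at $0$, and that $s_j$ is proportional to $d_j=\dim\mathfrak n_{0j}$. So $C$ is an orthant and $\varphi=\mathrm{diag}(x_j\mathrm{Id}_{d_j})$. This is $\partial\mathcal D^*$.

*Type (II).* Call $1,\dots,r-1$ the middle indices. Their coefficients vanish in both sums. Suppose $j\to i$ joins two middle indices, and choose it so that $j$ receives no arrow from a middle index. Since $i$ receives an arrow, it also emits one. So a path of length two starts at $j$, and none ends there. Then $\lambda_j$ has a positive coefficient in $\Delta([\mathfrak n,\mathfrak n])$, a contradiction.

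Thus the only arrows are $0\to j$, $j\to r$ and $0\to r$, and $\dim\mathfrak n_{0j}=\dim\mathfrak n_{jr}=:a_j$. Some $a_j$ is positive because $T$ is non-abelian. As before, $Q_j=x_j-|u_j|^2/x_r$. By weights, $K=\bigoplus_j\mathbb R^{a_j}\oplus\mathbb R^b$ and
$$\varphi=\begin{pmatrix}\mathrm{diag}(x_j\mathrm{Id})&M^{\mathsf T}\\ M&x_r\mathrm{Id}\end{pmatrix},\qquad M=\big(m_1(u_1),\dots,m_{r-1}(u_{r-1})\big),$$
with each $m_j$ linear.

Again by weights, the groups $\exp\mathfrak n_{jr}$ act on $K$ by block upper unitriangular matrices. So they preserve the Schur complement $\mathrm{diag}(x_j\mathrm{Id})-M^{\mathsf T}M/x_r$. Moving to a point where all $u_j=0$ shows that this complement equals $\mathrm{diag}(Q_j\mathrm{Id})$. Hence $M^{\mathsf T}M=\mathrm{diag}(|u_j|^2\mathrm{Id})$. Inverting $\varphi$ in the chart $x_r=1$ gives $\partial\mathcal H$.

In no case is there a path of length three, so $\mathfrak n$ has class at most 2. ∎

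Each of $\mathcal D,\mathcal D^*,\mathcal H$ is convex and is a union of solid paraboloids whose boundaries lie in its boundary. So it is the convex hull of its boundary.

## 6. Proof of Theorem B

We replace $\Gamma$ by a connected group, as [CLT] does in the nilpotent case. Write $\Omega^\circ$ for the interior of $\Omega$, and lift $\Gamma$ to $SL^\pm(V)$ so that it preserves a cone over $\Omega^\circ$. The set $S$ is open in the frontier of $\Omega$. Hence no nontrivial segment of the frontier meets $S$.

### Step 1: a connected hull

By the Tits alternative [T], the finitely generated linear group $\Gamma$ is virtually solvable. Let $G$ be the identity component, as a Lie group, of its real Zariski closure, and put $\Gamma_0=\Gamma\cap G$. By the structure of solvable real algebraic groups, $G=M\ltimes R$ with $M$ a compact torus and $R$ triangular. Also $N_0=[G,G]$ is unipotent.

A Zariski dense discrete subgroup of a real unipotent group is a finitely generated cocompact lattice, and it meets the commutator subgroup in a lattice [Ra, Ch. II]. This applies to $[\Gamma_0,\Gamma_0]$ and $\Gamma_0\cap N_0$ in $N_0$. Hence $\Gamma_0$ has discrete image in the vector group $G/MN_0$.

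Let $L$ be the preimage of the span of this image. Then $\Gamma$ normalizes $L$, the quotient $L/\Gamma_0$ is compact, and $L=M\ltimes T_0$ with $T_0=L\cap R$. Both $\Gamma_0\backslash L/M$ and $S/\Gamma_0$ are closed aspherical manifolds with fundamental group $\Gamma_0$. So $\dim T_0=n-1$.

### Step 2: invariant domains

**Claim.** *If $\mathcal O$ is a $\Gamma_0$-invariant proper open cone in $V$ or $V^*$, then $\bigcap_{g\in L}g\mathcal O$ is open and nonempty.*

Openness follows from compactness of $L/\Gamma_0$. Suppose the intersection is empty. By compactness and separation, the convex cone $\mathcal P$ generated by $L\mathcal O^*$ contains a line, where $\mathcal O^*$ is the closed dual cone.

Put $E=\mathcal P\cap-\mathcal P$ and $E_+=E\cap\mathcal O^*$. If a sum of elements of $\mathcal P$ lies in $E$, so does each term. Hence $LE_+$ generates $E$ as a convex cone. By Zariski density, the span of $E_+$ is $L$-invariant, so it equals $E$. The dual of $E_+$ is therefore a nonzero closed proper cone in $E^*$.

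By the Perron–Frobenius theorem, every automorphism of such a cone has an eigenvector in it. Apply this along a subnormal series of the unipotent group $[\Gamma_0,\Gamma_0]$ with cyclic quotients. We get a nonzero cone of fixed vectors, on which $\Gamma_0$ acts through an abelian group. Applying it to generators of that group gives an eigenvector $w$ of $\Gamma_0$ with $w\ge0$ on $E_+$.

The connected group $L$ multiplies $w$ by positive numbers. So $w\ge0$ on all of $E$, which is absurd. This proves the claim.

Applying the claim in $V$ and in $V^*$ gives nonempty properly convex open sets
$$\Omega^-\subset\Omega^\circ\subset\Omega^+$$
that are invariant under $L$ and $\Gamma$.

The group $T_0$ acts freely and properly on $\Omega^+$. The quotient is a simply connected 1-manifold, so we get a quotient map $\tau:\Omega^+\to\mathbb R$. The compact connected group $M$ acts trivially on $\mathbb R$. Thus $\tau$ is $L$-invariant, and it is proper on $\Omega^+/\Gamma_0$.

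The finite group $\Gamma/\Gamma_0$ fixes a point of the interval $\tau(\Omega^-)$, which we call $0$. Put $Z=\tau^{-1}(0)\subset\Omega^\circ$. The inclusion of the closed hypersurface $Z/\Gamma_0$ in $\Omega/\Gamma_0$ is a homotopy equivalence. So it separates the boundary from the end.

Let $\Theta\subset\Omega$ be the closed region between $Z$ and $S$. It is compact modulo $\Gamma_0$. Choose the sign of $\tau$ so that $\Theta\cap\Omega^\circ=\Omega^\circ\cap\{\tau\ge0\}$. As $\Gamma$ preserves $\Theta$, the finite group $\Gamma/\Gamma_0$ preserves the orientation of $\mathbb R$. Hence **$\tau$ is $\Gamma$-invariant**.

### Step 3: divergent sequences

Let $g_i\to\infty$ in $L$, with $g_i/\|g_i\|\to\Pi$. Fix $x\in Z$, and use the same letters for points and their lifts.

For $x'$ in the open cone over $\Omega^+$, the norm $\|g_ix'\|$ is comparable to $\|g_i\|$. So $\ker\Pi$ misses that cone. By properness, $\Pi$ maps the closed cone into its boundary.

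The points $g_ix$ converge to $[\Pi x]$, and the points $g_i^{-1}x$ accumulate at a point of $\mathbb P(\ker\Pi)$. Both limits lie in $\overline\Omega$. Neither lies in $S$, because $Z$ is closed in $\Omega$. We draw three conclusions.

**(a)** *$\mathbb P(\ker\Pi)$ misses $\Omega$.* Otherwise it would contain a segment of the frontier joining a point of $S$ to a limit of $g_i^{-1}x$.

**(b)** *$\Theta\cap\Omega^+$ and $S\cap\Omega^+$ are closed in $\Omega^+$.* By cocompactness, it suffices to consider $\gamma_ia_i$ with $a_i\to a$ in $\Theta$ and $\gamma_i\to\infty$ in $\Gamma_0$. By (a), a subsequence converges to $[\Pi a]\notin\Omega^+$.

**(c)** *Every $y\in S$ has trivial stabilizer in $T_0$.* Otherwise take $g_i\to\infty$ fixing $y$. By (a), $[\Pi y]=y$. The segment from $y$ to $[\Pi x]\neq y$ then lies in the frontier of $\Omega$, which is impossible.

### Step 4: a strictly convex orbit

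Let $t_1=\inf\tau(S\cap\Omega^+)$, with $t_1=\infty$ if this set is empty. By (b) and properness of $\tau$, we have $t_1>0$, and $t_1$ is attained if it is finite.

The frontier of $\Theta\cap\Omega^+$ in $\Omega^+$ lies in $Z\cup S$. The connected set $\{0<\tau<t_1\}$ meets $\Theta$ and misses this frontier, so it lies in $\Theta$. Its closure is $L$-invariant and contains a point $y\in S$. Indeed, take a minimizer if $t_1<\infty$, and any point of $S$ otherwise. Thus $T_0y\subset\overline\Omega$.

A supporting hyperplane at $y$ meets $\overline\Omega$ only in $y$. Together with (c), this shows that **$T=\mathbb R_+T_0$ is a cusp Lie group**.

### Step 5: conclusion

If $T$ were abelian, $\Gamma_0$ would be a crystallographic group on $L/M$. By Bieberbach's theorem it would be virtually abelian. So $T$ is a non-abelian model from Theorem A.

Let $\mathfrak n_0$ be the Lie algebra of $N_0$, so that $[\mathfrak t,\mathfrak t]\subset\mathfrak n_0\subset\mathfrak n$. The only weight of $\mathfrak n$ that can vanish on (9) is that of $\mathfrak n_{0r}$ in type (II), and this space is central. Hence $[\mathfrak n_0,\mathfrak n_0]=[\mathfrak n,\mathfrak n]$, and $\mathrm{ad}\,\mathfrak t$ has the same trace on $\mathfrak n_0$ as on $\mathfrak n$.

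The group $\Gamma_0$ normalizes lattices in $N_0$ and in $[N_0,N_0]$. So the two homomorphisms $\log|\det\mathrm{Ad}|$, taken on these groups, vanish on $\Gamma_0$. By cocompactness they vanish on $L$.

Proposition 5.2 now applies. The convex hull of $T_0y$ is some $\mathcal D$, $\mathcal D^*$ or $\mathcal H$, and it lies in $\overline\Omega$. Also $[\Gamma_0,\Gamma_0]\subset N_0$ has class at most 2.

Finally, shrink the hull:

- for $\mathcal D$, replace $\ge1$ by $\ge2$;
- for $\mathcal D^*$, halve the product term;
- for $\mathcal H$, add 1 to the right side.

The result $\Omega'$ is projectively equivalent to the hull, is $T_0$-invariant, and lies in $\Omega^\circ$. Its boundary is connected, so it is the preimage under $\tau$ of a half-open interval. It is therefore $\Gamma$-invariant. As $\tau$ is a proper submersion on $\Omega'/\Gamma$, this quotient is a generalized cusp. ∎

## 7. Proof of Theorem C

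The domains in Theorem B have dimension at least 4, so there are no examples for $n\le3$.

**The families $\mathcal D$ and $\mathcal D^*$.** Let $F$ be a number field with $r_1$ real and $r_2$ complex places, where $k=r_1+r_2\ge2$. Let $F_j$ be its archimedean completions, of degrees $d_j\in\{1,2\}$. Let $U$ be a torsion-free subgroup of finite index in $\mathcal O_F^\times$. The group $\Gamma=\mathcal O_F\rtimes U$ acts on
$$\mathcal X=\prod_jF_j\times\Big\{a\in\mathbb R_+^k:\prod_j a_j^{d_j}=1\Big\},\qquad (w_j,a_j)\mapsto(\varepsilon_jw_j+b_j,\ |\varepsilon_j|^2a_j).$$
By Dirichlet's unit theorem, the action is free, properly discontinuous and cocompact. The group is polycyclic. It is not virtually nilpotent, because no nontrivial element of $U$ acts unipotently on $\mathcal O_F$.

Identify $\mathcal X\times[0,\infty)$ with $\mathcal D$ by
$$y_j=w_j,\qquad z_j=|w_j|^2+(1+t)a_j.$$
Identify it with $\mathcal D^*$ by
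$$x_j=1/a_j,\qquad y_j=w_j/a_j,\qquad z=\sum_j|w_j|^2/a_j-1+t.$$
Let $\Gamma$ fix $t$. Its action is then affine in the coordinates $(z_j,y_j)$ and linear in $(z,x,y)$.

By §2.3, both domains are properly convex with strictly convex boundary. So $\mathcal D/\Gamma$ and $\mathcal D^*/\Gamma$ are generalized cusps of dimension $2r_1+3r_2$. Number fields of every signature exist, so every $n\ge4$ occurs. For real quadratic $F$, we get four-dimensional cusps whose boundary is a closed Sol manifold.

**The family $\mathcal H$.** Take the domain
$$z\ge y_0^2+\frac{(y_1-uy_0)^2}{x-u^2}-s\log(x-u^2),\qquad x>u^2,$$
in $\mathbb R^5$. By Lemma 5.1, $T/\mathbb R_+\cong\mathrm{Heis}_3\rtimes\mathbb R$, where $t$ acts by $\mathrm{diag}(e^t,e^{-t},1)$.

In exponential coordinates, $\mathbb Z^2\times\frac12\mathbb Z$ is a lattice in $\mathrm{Heis}_3$. It is preserved by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, which is conjugate in $SL_2(\mathbb R)$ to some $\mathrm{diag}(e^t,e^{-t})$. So $T/\mathbb R_+$ has a cocompact lattice $\Gamma$. Translation in $z$ commutes with $T$, so $\mathcal H/\Gamma\cong(\partial\mathcal H/\Gamma)\times[0,\infty)$ is a generalized cusp. ∎

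**Related work.** The type (II) hypersurfaces are graphs of potentials of homogeneous Hessian domains, whose structure was studied by Shima [S]. The hypersurface $\partial\mathcal D(1,1)$ is known in affine differential geometry from work of Dillen and Vrancken [DV]. Neither result is used above.

## References

[BCL] S. Ballas, D. Cooper, A. Leitner, *Generalized cusps in real projective manifolds: classification*, J. Topol. 13 (2020); arXiv:1710.03132.

[CLT] D. Cooper, D. Long, S. Tillmann, *Deforming convex projective manifolds*, Geom. Topol. 22 (2018), 1349–1404.

[DV] F. Dillen, L. Vrancken, *The classification of 3-dimensional locally strongly convex homogeneous affine hypersurfaces*, Manuscripta Math. 80 (1993).

[F] B. Fléchelles, *On cusp holonomies in strictly convex projective geometry*, arXiv:2512.00197.

[L] A. Leitner, *A classification of subgroups of $SL(4,\mathbb R)$ isomorphic to $\mathbb R^3$ and generalized cusps in projective 3 manifolds*, arXiv:1507.04724.

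[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Ro] O. Rothaus, *The construction of homogeneous convex cones*, Ann. of Math. 83 (1966).

[S] H. Shima, *Homogeneous Hessian manifolds*, Ann. Inst. Fourier 30 (1980).

[T] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).

[V] E. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1963).

[VOCH] A. Valiakhmetov, E. Obzherin, A. Chernov, R. Hildebrand, *Four-dimensional semi-homogeneous convex cones: a complete classification*, arXiv:2611.00101.
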